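\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem*{MainTh}{Main Theorem}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{rem}[subsection]{Remark}
\numberwithin{equation}{section}
\newcommand\RR{\mathbb R}\newcommand\ZZ{\mathbb Z}\newcommand\QQ{\mathbb Q}
\newcommand\FF{\mathcal F}\newcommand\VV{\mathcal V}\newcommand\GG{\mathcal G}
\newcommand\AAA{\mathcal A}\newcommand\CC{\mathcal C}\newcommand\DD{\mathcal D}
\newcommand\KK{\mathcal K}\newcommand\EE{\mathcal E}
\newcommand\lk{\operatorname{lk}}\newcommand\Int{\operatorname{Int}}

\begin{document}
\title{Homotopy groups of spaces of Morse functions on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

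\begin{abstract}
Let $M$ be a compact connected surface, orientable or not, and let $\FF$ be the space of Morse functions on $M$ of a given critical type with $q\geq1$ saddles. By Matveev, Sharko and Maksymenko, $\FF$ is path-connected. We extend this to higher homotopy groups. The gradient maps $\FF$ to a space of vector fields which is homotopy equivalent to a covering of a configuration space. We prove that this map is $(\lceil q/2\rceil-1)$-connected and is never $q$-connected. For $q\geq3$ this leads to a classification of the path-components of spaces of Morse mappings to $\RR$ or $S^1$ with fixed critical points; the classification fails for $q=2$. For $q\geq5$ we find $\pi_1\FF$ and show that $\FF$ is not aspherical, at least when $M\neq S^2,\RR P^2$.
\end{abstract}
\maketitle

\section{Introduction}
Let $M$ be a smooth compact connected surface, possibly non-orientable and possibly with boundary, and let $P$ be $\RR$ or $S^1$. The path-components of the space of Morse mappings $M\to P$ were described for $P=\RR$ by S.~V.~Matveev (see \cite{K1}) and V.~V.~Sharko \cite{Sh}, and in all cases by S.~Maksymenko \cite{M}. The complete invariants are the homotopy class, the numbers of critical points of each index, and the signs of the boundary circles.

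Less is known about the components themselves. For orientable $M$, E.~Kudryavtseva \cite{K3,K4} constructed finite-dimensional polyhedra which model them up to homotopy. In \cite{K2} she considered functions with \emph{fixed} critical points, distinguished infinitely many of their components by winding numbers, and asked for a description of all components \cite[Problem~1]{K2}.

Parallel questions have been studied for strata of polynomials and of abelian differentials. Their monodromy groups are stabilizers of framings \cite{CS,Sa}. P.~Tosteson \cite{Tos} proved a homological $h$-principle for strata with many simple zeros. The principal stratum of genus at least $7$ has a framed mapping class group as its fundamental group (a theorem of N.~Salter, see \cite[\S3]{CHQY}), and it is not aspherical \cite{CHQY}. We do not use these results.

In this paper we show that the classification of components is the lowest case of an $h$-principle. For Morse functions with $q$ saddles it holds on homotopy groups up to dimension about $q/2$, and it always fails by dimension $q$. In particular we answer Kudryavtseva's question for $q\geq3$.

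The proof in \cite{M} works with generators of the mapping class group. We use instead the trajectories that cross the surface. On a disc every vector field whose zeros are saddles is gradient-like, so the problem is to produce enough such trajectories in families.

\section{Preliminaries}\label{s:prel}
Spaces of smooth objects carry the $C^\infty$-topology, and $\simeq$ denotes weak homotopy equivalence. Homology has integer coefficients unless stated otherwise.

For a space $X$, let $\eta(X)$ be the largest $k\leq\infty$ such that $X$ is $(k-2)$-connected. Thus $\eta(\varnothing)=0$, and $\eta(X*X')\geq\eta(X)+\eta(X')$ for joins. A pair has \emph{order} $\geq t$ if it is $k$-connected for all integers $k<t$. It has \emph{homological order} $\geq t$ if its homology vanishes in degrees $<t$. These lower bounds add under products of pairs.

\subsection{Morse mappings.}
As in \cite{M}, a Morse mapping is constant on each boundary circle, and its critical points are interior and non-degenerate. Fix a critical type realized by a function $M\to\RR$. It consists of the numbers $c_0,c_1,c_2$ of critical points and the splitting $\partial M=\partial_-M\sqcup\partial_+M$ into negative and positive circles. Put $q=c_1$ and assume $q\geq1$. Let $\FF$ be the space of Morse functions of this type.

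\subsection{Vector fields.}
Fix a Riemannian metric. Let $\VV$ be the space of vector fields $v$ which point inward along $\partial_-M$ and outward along $\partial_+M$, and whose zeros are:
\begin{itemize}
\item $c_0$ points where the form $\langle Dv(u),u\rangle$ is positive definite;
\item $c_2$ points where it is negative definite;
\item $q$ saddles, that is, points where $\det Dv<0$.
\end{itemize}
The gradient is a map $\nabla:\FF\to\VV$. Both spaces are fibre bundles over the space $\CC$ of triples $C=(C_0,C_1,C_2)$ of disjoint subsets of $\Int M$ with $|C_i|=c_i$. Denote the fibres by $\FF_C$ and $\VV_C$.

\subsection{Framings.}\label{ss:fr}
Let $\Sigma$ be $M$ with small discs around $C_0\cup C_2$ removed. The new boundary circles are negative around $C_0$ and positive around $C_2$. Then $\chi(\Sigma)=-q$.

A path-component of $\VV_C$ will be called a \emph{framing}. By obstruction theory each component is contractible, and the framings form a torsor over
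\[
H^1(\Sigma,\partial\Sigma;\ZZ^{\rm or})\cong H_1(\Sigma)\cong\ZZ^{q+1}.
\]
Let $B(\Sigma)$ be the $q$-string braid group of $\Sigma$. Moving the saddles along a braid shifts the framing by the total homology class of the strings. Put
\[
K(\Sigma)=\ker\bigl(B(\Sigma)\to H_1(\Sigma)\bigr).
\]
Thus $\VV$ is connected and is homotopy equivalent to a covering of $\CC$.

For a framing $\phi$ put $\FF_\phi=\{f\in\FF_C:\nabla f\in\phi\}$. This is the homotopy fibre of $\nabla:\FF\to\VV$.

\begin{MainTh}
Let $n=\lceil q/2\rceil$ and let $\phi$ be any framing.
\begin{itemize}
\item[(i)] $\FF_\phi$ is $(n-2)$-connected. Equivalently, $\nabla:\FF\to\VV$ is bijective on $\pi_i$ for $i<n-1$ and surjective on $\pi_{n-1}$.
\item[(ii)] $\FF_\phi$ is not $(q-1)$-connected.
\item[(iii)] If $\Sigma$ is a torus with two holes, so that $q=2$, then $\FF_\phi$ is disconnected.
\end{itemize}
\end{MainTh}

For $q\geq3$, statement (i) contains the connectedness of $\FF$, which is not used in its proof. It also gives the case $P=\RR$ of the following corollary. The case $P=S^1$ is proved in the Appendix.

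\begin{cor}\label{c:fix}
Let $f,g:M\to P$ be homotopic Morse mappings with the same boundary signs and the same critical points of each index, including $q\geq3$ saddles. They are joined by a path of Morse mappings with these critical points if and only if $\nabla f$ and $\nabla g$ define the same framing. In particular $\pi_0\FF_C$ is a torsor over $\ZZ^{q+1}$.
\end{cor}

By (iii), the bound $q\geq3$ cannot be lowered. The exact sequences of the bundles above give the next statement.

\begin{cor}
Let $q\geq5$, and let $\FF^*\subset\FF$ consist of the functions with given sets $C_0$ and $C_2$.
\begin{enumerate}
\item $\pi_1\FF$ is the stabilizer of a framing in $\pi_1\CC$, and $\pi_1\FF^*\cong K(\Sigma)$.
\item For $2\leq i\leq n-2$ we have $\pi_i\FF\cong\pi_i\CC$ and $\pi_i\FF^*=0$.
\item $\pi_i\FF^*\neq0$ for some $i$ with $n-1\leq i\leq q-1$. If $M\neq S^2,\RR P^2$, then $\CC$ is aspherical and the same holds for $\FF$.
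\end{enumerate}
\end{cor}

\begin{rem}
Two questions remain open. We do not determine the exact connectivity of $\FF_\phi$, which lies between $n-2$ and $q-2$. For essential mappings to $S^1$ we prove only Corollary~\ref{c:fix}.
\end{rem}

\subsection{Plan of the proof.}
We replace $\FF_\phi$ by the space of gradient-like fields with framing $\phi$. The fields having an essential trajectory from $\partial_-$ to $\partial_+$ are modelled by a complex of arcs with winding number zero. We show that this complex is highly connected, and then cut along its arcs and argue by induction. Gradient-like fields with no such trajectory need a separate argument.

\subsection{Structure of the paper.}
Section~\ref{s:cut} introduces the surfaces produced by cutting, and Section~\ref{s:red} reduces the problem to them. Section~\ref{s:adm} states two results on arcs, from which Section~\ref{s:main} deduces (i). These two results are proved in Sections~\ref{s:cx}--\ref{s:closed}. Section~\ref{s:neg} contains the proofs of (ii) and (iii).

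\section{Cutting a surface along trajectories}\label{s:cut}
A \emph{block} is a compact connected surface $Y$ with corners whose boundary consists of non-empty disjoint parts $\partial_-Y$, $\partial_+Y$ and of $2s\geq0$ \emph{sides}. Each side joins $\partial_-Y$ to $\partial_+Y$. We put $z(Y)=s-\chi(Y)$ and require $z(Y)\geq1$. For example, $\Sigma$ is a block with $s=0$ and $z=q$.

Choose a set $S\subset\Int Y$ of $z(Y)$ points. Consider the fields which point inward along $\partial_-Y$ and outward along $\partial_+Y$, are tangent to the sides, have saddles at $S$, and have no other zeros. As before, the components of this space are contractible. We fix one component, the framing of $Y$, and denote it by $\VV(Y)$.

Let $D$ be a compact region of $Y$, or of a covering of $Y$, bounded by closed orbits and saddle connections. Suppose that it occupies $k_i\geq1$ sectors at its $i$-th corner. The Poincar\'e--Hopf formula gives
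\begin{equation}\label{e:ind}
\chi(D)=-\#\{\text{saddles in }\Int D\}-\tfrac12\sum_i(k_i-1).
\end{equation}
In particular, $D$ is not a disc.

A field is \emph{gradient-like} if each half-trajectory reaches the boundary or converges to a zero, and there is no directed cycle of saddle connections. Let $\GG(Y)\subset\VV(Y)$ be the set of such fields. By \eqref{e:ind} and the Poincar\'e--Bendixson theorem,
\begin{equation}\label{e:disc}
\GG(Y)=\VV(Y)\quad\text{if $Y$ is a disc.}
\end{equation}

Call $f$ a \emph{Lyapunov function} for $v$ if $df(v)$ is positive off the zeros of $v$ and has positive definite Hessian at them. A field with hyperbolic zeros is gradient-like exactly when it has a Lyapunov function. This is the smooth form of Conley's theorem \cite{Co}; the condition on Hessians is achieved by adding small local quadratic terms. By a change in a collar, $f$ can be made constant on the components of $\partial_\pm Y$. In particular, $\GG(Y)$ is open.

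\subsection{Arcs and winding numbers.}
An \emph{arc} is a simple proper arc from $\partial_-Y$ to $\partial_+Y$. Its ends may slide during isotopies. Its isotopy class in $Y\setminus S$ is a \emph{marked arc}, and its class in $Y$ is a \emph{plain arc}. Cutting $Y$ along disjoint arcs produces \emph{pieces}, and each arc gives two \emph{new sides}. The number $z$ is additive over the pieces.

A co-oriented marked arc $a$ has a \emph{winding number} $w(a)\in\ZZ$. It is the rotation of a field from $\VV(Y)$ relative to the tangent vector of $a$, and it changes sign with the co-orientation. We normalize it so that moving a point of $S$ across $a$, in the direction of the co-orientation, lowers $w(a)$ by $1$. For a piece $X$ the Poincar\'e--Hopf formula reads
\begin{equation}\label{e:count}
|S\cap X|=z(X)+\sum_i u_i,
\end{equation}
where the $u_i$ are the winding numbers of the new sides of $X$, co-oriented outward.

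\begin{lem}\label{l:cut}
Let $\sigma$ be a finite set of marked arcs, none isotopic to a side. Let $U_\sigma\subset\VV(Y)$ be the open set of fields having a trajectory in each class $a\in\sigma$. Then $U_\sigma\neq\varnothing$ if and only if the arcs have disjoint representatives and zero winding numbers. In this case the pieces $X$ are framed blocks, and
\[
U_\sigma\simeq\prod_X\VV(X)\simeq *.
\]
The first equivalence respects the conditions of being gradient-like on $X$ and of having a trajectory in a given class in $X$.
\end{lem}
\proof
Two isotopic trajectories bound a strip without zeros, which is a flow box. So the trajectories in a class $a$ form an open interval, and $U_\sigma$ is equivalent to the space of fields with a chosen trajectory in each class. This space fibres over the space of arc systems representing $\sigma$, which is contractible \cite{Gr}. The fibre consists of the fields tangent to a fixed system.

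Restriction of fields to this system is a fibration from $\VV(Y)$ to a space with contractible components, indexed by winding numbers. Hence the fibre is contractible if all the winding numbers vanish, and is empty otherwise.

Finally, any compact family of fields tangent to the arcs can be made standard near them inside thin flow boxes. The same is true for families on the pieces. This affects only trajectories parallel to the arcs, and gives the required equivalence.
\endproof

A field in $U_\sigma$ is gradient-like if and only if it is gradient-like on every piece.

\section{Reduction of the problem}\label{s:red}
\begin{lem}\label{l:red}
Give the block $\Sigma$ the framing induced by $\phi$. Then $\FF_\phi\simeq\GG(\Sigma)$.
\end{lem}
\proof
Consider the open set of pairs $(f,v)\in\FF_C\times\VV_C$ such that $f$ is a Lyapunov function for $v$. Its projections onto $\FF_C$ and onto the set of gradient-like fields in $\VV_C$ have non-empty convex fibres. So both are equivalences, and $f\mapsto(f,\nabla f)$ is a section of the first.

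Let $\VV_\varepsilon\subset\VV_C$ consist of the fields whose radial component does not vanish on the punctured closed $\varepsilon$-discs around $C_0\cup C_2$. These sets are open and exhaust $\VV_C$ as $\varepsilon\to0$. Restriction from $\VV_\varepsilon$ to the complement of the open discs has convex fibres and local sections. A field in $\VV_\varepsilon$ is gradient-like exactly when its restriction is.
\endproof

Statement (i) is therefore a special case of the following theorem.

\begin{thm}\label{t:block}
For every framed block $Y$ we have $\eta(\GG(Y))\geq z(Y)/2$.
\end{thm}

\section{Admissible arcs}\label{s:adm}
Let $N$ be a set of $d$ \emph{distinguished} sides of $Y$. We always assume that $d\geq2$ if $Y$ is a disc.

\begin{defn}
A plain arc is \emph{admissible} if it is not isotopic to a side and does not cut off a disc containing no distinguished side. A marked arc is admissible if its plain class is.
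\end{defn}

Let $\AAA(Y,N)$ be the simplicial complex of admissible plain arcs, whose simplices are the systems of disjoint arcs. Let $\AAA_0(Y,N)$ be the analogous complex of admissible marked arcs with $w=0$. By \eqref{e:count}, distinct disjoint arcs with $w=0$ have distinct plain classes.

If $X$ is a piece of a simplex, let $N_X$ consist of its new sides and of its sides from $N$. Then $(X,N_X)$ again satisfies our assumption. In either complex, the link of the simplex is the join of the corresponding complexes of the pairs $(X,N_X)$.

Put
\[
U(Y,N)=\bigcup_{a\in\AAA_0(Y,N)}U_a,\qquad E(Y,N)=U(Y,N)\cap\GG(Y).
\]
By Lemma~\ref{l:cut} and the nerve theorem, $U(Y,N)\simeq\AAA_0(Y,N)$. The next two statements are proved in Sections~\ref{s:zero} and~\ref{s:closed}.

\begin{prop}\label{p:zero}
$2\eta(\AAA_0(Y,N))\geq z(Y)-\lfloor d/2\rfloor$.
\end{prop}

\begin{lem}\label{l:closed}
The set $\GG(Y)\setminus E(Y,N)$ is closed in $\VV(Y)$.
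\end{lem}

For a gradient-like field $v$, let $\Lambda(v)$ be the graph of its saddles and saddle connections. The trajectories from $\partial_-Y$ to $\partial_+Y$ are dense and form finitely many strips. If we cut along one trajectory in each strip, the pieces containing saddles retract onto the components of $\Lambda(v)$. Consequently:
\begin{equation}\label{e:carry}
\text{if $v\in\GG(Y)\setminus E(Y,\varnothing)$, then a component of $\Lambda(v)$ carries $\pi_1Y$.}
\end{equation}

\begin{cor}\label{c:pair}
Put $t=(z(Y)-\lfloor d/2\rfloor)/2$. The pair $(\GG(Y),E(Y,N))$ has homological order $\geq t$. It has order $\geq t$ if $Y$ is a disc, and order $\geq2$ otherwise.
\end{cor}
\proof
We omit $Y$ and $N$ from the notation. By Proposition~\ref{p:zero}, $(\VV,U)$ has order $\geq t$. Together with \eqref{e:disc} this settles the case of a disc.

In general $\VV\setminus U$ is the disjoint union of the closed sets $Z=\GG\setminus E$ and $\VV\setminus(\GG\cup U)$. By the Mayer--Vietoris sequence, $H_*(\VV,\VV\setminus Z)$ is a direct summand of $H_*(\VV,U)$. By excision it equals $H_*(\GG,E)$.

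Suppose that $Y$ is not a disc. By \eqref{e:carry}, for $v\in Z$ the graph $\Lambda(v)$ contains a cycle. It has no loops, so it has at least two edges. Distinct saddle connections are broken independently by local perturbations. Hence a generic path in $\GG$ has at most one connection at each moment (cf.\ \cite{Ce}), and so it avoids $Z$.
\endproof

\section{Proof of (i) of Main Theorem}\label{s:main}
We prove Theorem~\ref{t:block} by induction on $\kappa(Y)=2z(Y)-s\geq0$. Cutting along $k$ arcs lowers the sum of these numbers by $k$. By \eqref{e:disc} we may assume that $Y$ is not a disc. Put $z=z(Y)$ and $N=\varnothing$, and write $\AAA_0,U,E,\GG$ for the corresponding spaces.

\subsection{Step 1. A filtration.}
Let $\sigma$ be a non-empty simplex of $\AAA_0$ and let $v\in U_\sigma$. Call a piece of $\sigma$ \emph{bad} if $v$ is not gradient-like on it. The \emph{defect} of $(\sigma,v)$ is the pair
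\[
\Bigl(\text{number of bad pieces},\ -\sum_{X\text{ bad}}\kappa(X)\Bigr).
\]
Defects are ordered lexicographically and take finitely many values.

Delete an arc from $\sigma$. If it is not adjacent to a bad piece, the bad pieces do not change. Otherwise two bad pieces merge or one grows, and the defect strictly drops.

The set $U_\sigma^{\delta}\subset U_\sigma$ of fields with defect $\leq\delta$ is open, since a small perturbation creates no new bad pieces. Let $\EE_\delta$ be obtained from $\coprod_\sigma\Delta^\sigma\times U^\delta_\sigma$ by the face identifications. By the theorem on open covers \cite{Se}, the smallest of these spaces is equivalent to $E$ and the largest to $U$.

\subsection{Step 2. One stage of the filtration.}
Let $\delta'<\delta$ be consecutive defects. Consider a collection $X_1,\dots,X_r$ which occurs as the set of bad pieces with defect $\delta$. Let $\beta$ be the simplex formed by the $k\geq1$ arcs adjacent to the $X_i$. Let $R_j$ be the other pieces of $\beta$, and let $N_j$ be the set of the $d_j$ new sides of $R_j$. Each arc of $\beta$ has at least one side in some $X_i$, so $\sum d_j\leq k$.

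Define open sets $W_0,W_1\subset W\subset U_\beta$ as follows:
\begin{itemize}
\item $W$ consists of the fields which are gradient-like on every $R_j$;
\item $W_0$ consists of those which are also gradient-like on some $X_i$;
\item $W_1$ consists of those which have an $N_j$-admissible trajectory in some $R_j$.
\end{itemize}
The simplices having all the $X_i$ as pieces are the unions $\beta\cup\rho$, where $\rho$ is a possibly empty simplex of the join of the complexes $\AAA_0(R_j,N_j)$. Glue the products $\Delta^{\beta\cup\rho}\times(W\cap U_\rho)$ into a space $\Pi$. Let $\Pi_0\subset\Pi$ be the part where the field lies in $W_0$ or a barycentric coordinate from $\beta$ vanishes. By Step~1 the natural map $\Pi\to\EE_\delta$ sends $\Pi_0$ to $\EE_{\delta'}$.

For each $\sigma$, the set $U^\delta_\sigma$ is the union of $U^{\delta'}_\sigma$ and the open sets $W\cap U_\sigma$ of the various collections. The latter meet one another only inside $U^{\delta'}_\sigma$, and meet $U^{\delta'}_\sigma$ in $W_0\cap U_\sigma$. Induction over skeleta now shows that $\EE_\delta$ is obtained from $\EE_{\delta'}$, up to homotopy, by attaching the pairs $(\Pi,\Pi_0)$.

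Project $(\Pi,\Pi_0)$ to $W$. The fibre of $\Pi$ is a simplex. The fibre of $\Pi_0$ is contractible over $W_0\cup W_1$ and is $\partial\Delta^\beta$ elsewhere. The theorem on open covers and Lemma~\ref{l:cut} give
\begin{align*}
(\Pi,\Pi_0)&\simeq(\Delta^\beta,\partial\Delta^\beta)\times(W,W_0\cup W_1)\\
&\simeq(D^{k-1},S^{k-2})\times\prod_i\bigl(\VV(X_i),\GG(X_i)\bigr)\times\prod_j\bigl(\GG(R_j),E(R_j,N_j)\bigr).
\end{align*}
By induction and Corollary~\ref{c:pair}, the homological order of this pair is at least
\[
k-1+\sum_i\frac{z(X_i)}2+\sum_j\frac{z(R_j)-\lfloor d_j/2\rfloor}2\ \geq\ \frac z2+k-1-\frac{\lfloor k/2\rfloor}2\ \geq\ \frac z2 .
\]
If all the $R_j$ are discs, the same bound holds for the order. Otherwise the order is at least $3$, because $X_1$ contributes at least $1$ and a non-disc $R_j$ at least $2$.

\subsection{Step 3. Conclusion.}
We have shown that $(U,E)$ has homological order $\geq z/2$ and order $\geq\min(3,z/2)$. Put $n=\lceil z/2\rceil$. By Proposition~\ref{p:zero}, $U$ is $(n-2)$-connected. Hence $\tilde H_i(E)=0$ for $i\leq n-2$, and Corollary~\ref{c:pair} gives the same for $\GG$. If $n\geq3$, then $E$ is simply connected. So is $\GG$, since $(\GG,E)$ has order $\geq2$. The Hurewicz theorem completes the proof. \qed

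\section{Complexes of tethers and of plain arcs}\label{s:cx}
We use the following standard tools. Here $\KK$ is a finite-dimensional simplicial complex, and the link of the empty simplex is $\KK$.

\smallskip
(Q) \emph{Let $\varphi:\KK'\to\KK$ be simplicial. If $\eta(\varphi^{-1}\sigma)+\eta(\lk\sigma)\geq t$ for every closed simplex $\sigma$, including $\varnothing$, then $\eta(\KK')\geq t$.}

This is a form of Quillen's fibre lemma \cite{Q}. The mapping cylinder is built from $\KK'$ by coning off the joins $\varphi^{-1}\sigma*\lk\sigma$, in order of decreasing $\dim\sigma$. A special case is:

\smallskip
(F) \emph{Let $\KK'\subset\KK$ be a full subcomplex. If $\eta(\lk\sigma)\geq t$ for every $\sigma$ with no vertex in $\KK'$, including $\varnothing$, then $\eta(\KK')\geq t$.}

\smallskip
(B) \cite[\S2.1]{HV} \emph{Let some simplices of $\KK$ be called bad, so that the union of two bad faces of a simplex is bad. Let $\KK'$ consist of the simplices with no bad face. For bad $\sigma$, let $G_\sigma$ consist of those $\tau\in\lk\sigma$ for which all bad faces of $\sigma\cup\tau$ lie in $\sigma$. If $\eta(\KK)\geq t$ and always $\dim\sigma+\eta(G_\sigma)\geq t$, then $\eta(\KK')\geq t$.}

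\subsection{Tethers.}
Let $X$ be a connected surface with $p$ interior marked points and some disjoint boundary segments. A \emph{tether} is an isotopy class of simple paths from a marked point to a segment. Systems of disjoint tethers from distinct points form a complex. If there is at least one segment, it has $\eta\geq p$ \cite[Proposition~7.2]{HW}.

\begin{lem}\label{l:teth}
Give each segment a positive integer capacity, and let $c$ be the sum of the capacities. The subcomplex of systems that exceed no capacity has $\eta\geq\min(p,c)/2$.
\end{lem}
\proof
We may assume $p,c>0$ and argue by induction on $p$. Call a system $\sigma$ bad if it exceeds the capacity of every segment it uses. Then $|\sigma|\geq2$. The complex $G_\sigma$ is of the same kind, with $p-|\sigma|$ points and total capacity at least $c-|\sigma|$. Hence
\[
\dim\sigma+\eta(G_\sigma)\geq|\sigma|-1+\tfrac12\bigl(\min(p,c)-|\sigma|\bigr)\geq\tfrac12\min(p,c),
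\]
and (B) applies.
\endproof

\subsection{Plain arcs.}
Suppose that every boundary circle of $Y$ contains sides. Shrink the intervals of $\partial_\pm Y$ to points labelled $\pm$. We use two theorems due to Harer, Hatcher and Wahl \cite{Har,Hat,W}, in the form of \cite[Theorems 2.3 and 2.4]{W}.

\smallskip
(H1) \emph{The complex of all plain arcs not isotopic to sides has $\eta\geq s-2\chi(Y)$.}

(H2) \emph{If a surface is not a disc and has marked points on every boundary circle, then the complex of all non-trivial arcs with ends at these points is contractible.}

\begin{lem}\label{l:plain}
For every block, $2\eta(\AAA(Y,N))\geq z(Y)-\lfloor d/2\rfloor$.
\end{lem}
\proof
Suppose first that some boundary circle contains no sides. Apply Hatcher's surgery along a fixed arc towards this circle, as in \cite[Lemma~2.5]{W}. It only creates arcs joining this circle to another one, and these are admissible. So $\AAA(Y,N)$ is contractible.

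Now let every circle contain sides. Call the $m=2s-d$ undistinguished sides \emph{ordinary}. Write $\chi=\chi(Y)$ and $\eta=\eta(\AAA(Y,N))$. We must prove $2\eta\geq\lceil m/2\rceil-\chi$. We add two estimates.

\emph{First estimate.} A system of non-admissible arcs cuts off some discs and leaves a piece with the same $\chi$. This piece contains $N$ and retains at least one side from each run of consecutive ordinary sides. Let $2s'$ be the least possible number of its sides. By (H1) and (F),
\begin{equation}\label{e:first}
\eta\geq s'-2\chi,\qquad s'\geq\lceil d/2\rceil .
\end{equation}

\emph{Second estimate.} Define $\DD(Y,N)$ like $\AAA(Y,N)$, but allow also arcs whose ends have equal labels. Let $\sigma$ be a simplex consisting of such arcs. Its link is the join of the complexes $\DD(X,N_X)$ of the pieces. There are three cases for a piece $X$.

If $X$ is not a disc, then $\DD(X,N_X)$ is contractible by (H2) and (F).

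If $X$ is a $k$-gon, the complex of all its diagonals is a PL sphere $S^{k-4}$. Suppose that two ordinary sides of $X$ are adjacent. Then the non-admissible diagonals span a cone, whose apex is the diagonal spanning a maximal run of ordinary sides. The complement of this cone is contractible, and hence so is $\DD(X,N_X)$.

In the remaining case $X$ is a $k$-gon with $j$ ordinary sides, no two adjacent, and $\DD(X,N_X)$ is the whole sphere. As $k\geq2j$, we have $\eta(S^{k-4})=k-3\geq j/2$, unless $k=3$ and $j=1$. A triangle has an even number of edges joining opposite labels. So in this exceptional triangle the ordinary side is adjacent to a side from $N$.

Let $d'$ be the largest possible number of exceptional triangles. Then $d'\leq d$, and $d'\leq2$ if $Y$ is a disc whose ordinary sides are consecutive. Applying (F) to $\AAA(Y,N)\subset\DD(Y,N)$ gives
\begin{equation}\label{e:second}
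\eta\geq\lceil(m-d')/2\rceil\geq(m-d)/2 .
\end{equation}

Since $m\equiv d\pmod 2$, the two estimates add up to $2\eta\geq\lceil m/2\rceil-2\chi$. This suffices if $\chi\leq0$.

For a disc we need one more unit, and we may assume $m>0$. If $d$ is even, or if there are two runs of ordinary sides, then $s'\geq\lceil d/2\rceil+1$. Otherwise $d\geq3$ and $d'\leq2$, so \eqref{e:second} improves by one.
\endproof

\section{Proof of Proposition~\ref{p:zero}}\label{s:zero}
We apply (Q) to the forgetful map $\varphi:\AAA_0(Y,N)\to\AAA(Y,N)$. The empty simplex is covered by Lemma~\ref{l:plain}. Fix a non-empty system $\sigma$ of admissible plain arcs, and write $z=z(Y)$. We estimate $\eta(\varphi^{-1}\sigma)$ by the Morse theory of Bestvina and Brady \cite{BB}.

\subsection{Step 1. Co-orientations.}
Form the graph with a vertex for each piece of $\sigma$, an edge for each arc, and a free leg for each side from $N$. Orient it so that at each vertex the numbers of incoming and outgoing half-edges differ by at most $1$. After reversing all orientations if necessary, at most $\lfloor d/2\rfloor$ legs are incoming. This co-orients the arcs of $\sigma$.

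For a piece $X$, let $\iota_X$ be the number of its incoming new sides and $\iota'_X$ the number of its incoming legs. By Lemma~\ref{l:plain},
\begin{equation}\label{e:link}
2\eta(\AAA(X,N_X))\geq\max(0,\,z(X)-\iota_X-\iota'_X),\qquad\sum_X\iota'_X\leq\lfloor d/2\rfloor .
\end{equation}

\subsection{Step 2. A cube complex.}
Fix representatives of the arcs and let the $z$ points of $S$ move. The universal covering of their configuration space is contractible. It is cut by the walls on which a given point lies on a given arc, and these walls cross normally. The strata are contractible, because configuration spaces of the pieces are aspherical and $\pi_1$-injective in that of $Y$. So the dual cube complex $T$ is contractible.

By isotopy extension, the vertices of $T$ are the systems of marked arcs lying over $\sigma$. A $j$-cube at a vertex is given by $j$ disjoint tethers from distinct points of $S$ to new sides. Its other vertices are obtained by pushing some of these points along their tethers and across the arcs. Each $e\in\sigma$ defines an integer function $w_e$ on the vertices, the winding number of the lift of $e$.

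For a marked arc $a$ over $e\in\sigma$, let $T_a$ be the union of the cubes all of whose vertices contain $a$. It is dual to a chamber of the decomposition defined by $e$ alone. In the same way, an intersection of several $T_a$ is contractible if the arcs are disjoint, and is empty otherwise. By the nerve theorem,
\[
\varphi^{-1}\sigma\simeq T_0:=\bigcup_{w(a)=0}T_a .
\]

\subsection{Step 3. Descending links.}
Give a vertex the height $\sum_e|w_e-\frac14|$. The function $|w-\frac14|$ is convex and is injective on $\ZZ$. Therefore each cube has a unique highest vertex. The cube lies in $T_0$ exactly when some $w_e$ vanishes at this vertex. Hence $T$ is built from $T_0$ by coning off, in order of height, the descending links of the vertices at which all $w_e\neq0$.

Consider such a vertex and a piece $X$. Let $p_X$ be the number of points of $S$ in $X$, and let $u_i\neq0$ be the outward winding numbers of its new sides. A cube has this vertex as its highest one exactly when:
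\begin{itemize}
\item its tethers end only on sides with $u_i>0$;
\item at most $2u_i-\epsilon_i$ of them end on the $i$-th side, where $\epsilon_i=1$ for an outgoing side and $\epsilon_i=0$ for an incoming one.
\end{itemize}
So the descending link is a join, over the pieces, of complexes from Lemma~\ref{l:teth}. The total capacity in $X$ is $c_X=\sum_{u_i>0}(2u_i-\epsilon_i)$. By \eqref{e:count},
\[
c_X-p_X+z(X)=\sum_i|u_i|-\sum_{u_i>0}\epsilon_i\geq\iota_X .
\]
Thus $\min(p_X,c_X)\geq p_X-\max(0,z(X)-\iota_X)$. Since $\sum p_X=z$ and $T$ is contractible, we obtain
\[
2\eta(\varphi^{-1}\sigma)\geq z-\sum_X\max(0,\,z(X)-\iota_X).
\]
Adding the inequalities \eqref{e:link} gives $2\eta(\varphi^{-1}\sigma)+2\eta(\lk\sigma)\geq z-\lfloor d/2\rfloor$, as (Q) requires. \qed

\section{Proof of Lemma~\ref{l:closed}}\label{s:closed}
For a disc the lemma follows from \eqref{e:disc}. Otherwise $U(Y,N)$ is open and contains $U(Y,\varnothing)$, so we may assume $N=\varnothing$. Let $v_k\to v$, where $v_k$ is gradient-like and each of its trajectories from $\partial_-Y$ to $\partial_+Y$ cuts off a disc. We must show that $v$ is gradient-like.

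\subsection{Step 1. There is no recurrence.}
Let $I\subset\Int Y$ be a segment transverse to $v$, and hence to $v_k$ for large $k$. We claim that no trajectory of $v_k$ crosses $I$ three times.

Otherwise, by density, some trajectory $a$ from $\partial_-Y$ to $\partial_+Y$ does so. It cuts off a disc, which contains a subsegment of $I$ with both ends on $a$. This subsegment and a part of $a$ bound a bigon. At the two corners $v_k$ crosses $I$ in opposite directions, contrary to transversality.

Hence no trajectory of $v$ crosses a transversal three times. So every half-trajectory of $v$ reaches the boundary or converges to a saddle. Moreover, along a subsequence, the graphs $\Lambda(v_k)$ are combinatorially the same and each edge converges to a finite directed path in $\Lambda(v)$. This path has the same initial and final separatrices as the edge.

\subsection{Step 2. There is no directed cycle.}
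Suppose that $\Lambda(v)$ contains an embedded directed cycle $\gamma$. By \eqref{e:ind} it is not null-homotopic. By \eqref{e:carry} it is freely homotopic to a closed path without backtracking in $\Lambda(v_k)$. The homotopy classes of the edges stabilize, so we can use the same path for all large $k$.

This path is not directed, since $v_k$ is gradient-like. Its limit $\gamma'$ is therefore a closed path in $\Lambda(v)$ which has no backtracking, is not directed, and is homotopic to $\gamma$.

Lift $\gamma^2$ and $\gamma'^2$ to the annular covering corresponding to $\gamma^2$. The union of the lifts is a finite graph without vertices of degree $1$. By \eqref{e:ind}, none of its complementary regions is a compact disc. So each component of this graph is an essential circle.

If there is one circle, then $\gamma'$ runs along $\gamma$ and is directed. If there are two, they bound an annulus, and \eqref{e:ind} forces all $k_i=1$. Then at each vertex $\gamma'$ uses one incoming and one outgoing separatrix, so it is again directed. Both cases are contradictions. \qed

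\section{Proof of (ii) and (iii) of Main Theorem}\label{s:neg}
By Lemma~\ref{l:red} we may assume $M=\Sigma$.

\subsection{Proof of (ii).}
Let $\VV'$ and $\GG'(\Sigma)$ be the spaces of all fields, and of gradient-like fields, with $q$ numbered saddles in arbitrary positions. We first show that
\begin{equation}\label{e:dim}
H_i(\GG'(\Sigma);\QQ)=0\quad\text{for }i\geq\max(q,1).
\end{equation}
For orientable surfaces compare the handle decomposition in \cite{K3}.

If $q=0$, then $\Sigma$ is an annulus. The trajectories identify $\GG'(\Sigma)$, up to homotopy, with the group of diffeomorphisms fixing one boundary circle. This group is contractible \cite{Gr}.

Let $q\geq1$. A gradient-like field has a saddle both of whose incoming separatrices start on $\partial_-\Sigma$. Cover $\GG'(\Sigma)$ by open sets indexed by the number of such a saddle and the isotopy class of the path formed by these separatrices. Consider an intersection of $k$ of these sets.

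The space of the corresponding systems of paths is contractible, so we may fix the paths. A compact family of fields then has a common Lyapunov function near the union of these paths and $\partial_-\Sigma$. Linear interpolation makes the family standard on a thin repelling neighbourhood of this union. Remove the neighbourhood. We see that the intersection is equivalent to a disjoint union of products of spaces $\GG'$ with $q-k$ saddles in total.

By induction its homology vanishes above degree $q-k$. The Mayer--Vietoris spectral sequence then vanishes above total degree $(k-1)+(q-k)$. This proves \eqref{e:dim}.

Next we show that $H_q(\VV';\QQ)\neq0$; a similar obstruction is used in \cite[\S2]{CHQY}. By \ref{ss:fr}, $\VV'$ is equivalent to the $H_1(\Sigma)$-covering of the ordered configuration space $Q\subset\Sigma^q$. Let $F$ be the field of fractions of $\QQ[H_1(\Sigma)]$, viewed as a local system on $\Sigma^q$. It suffices to prove $H^q(Q;F)\neq0$.

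Use the Leray spectral sequence of the inclusion $Q\subset\Sigma^q$, as described in \cite{Tot}. A partition of the points into $j$ groups contributes tensor products of $j$ cohomologies of $\Sigma$, shifted by $q-j$. Each of these has non-trivial coefficients of rank one, and so is concentrated in degree $1$. Hence $H^*(Q;F)$ is concentrated in degree $q$. It is non-zero because $\chi(Q)=\prod_{i=0}^{q-1}(-q-i)\neq0$.

If $\FF_\phi$ were $(q-1)$-connected, the inclusion $\GG'(\Sigma)\subset\VV'$ would be $q$-connected, and hence onto on $H_q$. This contradicts \eqref{e:dim}. \qed

\subsection{Proof of (iii).}
Consider pairs $(f,\alpha)$, where $\alpha$ is a closed $1$-form with $df\wedge\alpha>0$ off the saddles, and $df+i\alpha=d(\zeta^2)$ in a suitable complex coordinate near each saddle. Kudryavtseva and Permyakov \cite{KP} proved that forgetting $\alpha$ is a homotopy equivalence onto $\FF$.

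Attach half-infinite flat cylinders to $\partial\Sigma$. Then $df+i\alpha$ becomes a meromorphic form on an elliptic curve, with simple poles $y_1,y_2$ and simple zeros $x_1,x_2$. By Abel's theorem $x_1+x_2=y_1+y_2$. So the involution $x\mapsto y_1+y_2-x$ exchanges $x_1$ with $x_2$ and $y_1$ with $y_2$. It depends continuously on $(f,\alpha)$. Hence its mapping class commutes with the braid of saddles of any loop in $\FF$.

Consider the braid which fixes $x_2$ and moves $x_1$ along a non-trivial commutator in $\pi_1\Sigma$. It lies in $K(\Sigma)$. It becomes trivial when $x_1$ is forgotten, but not when $x_2$ is forgotten. So it does not commute with the involution. Thus $\pi_1\FF\to\pi_1\VV=K(\Sigma)$ is not onto, and $\FF_\phi$ is disconnected. \qed

\section*{Appendix. Proof of Corollary~\ref{c:fix}. Case $P=S^1$}
Framings are defined as before. They form an $H_1(\Sigma)$-torsor even when $\partial_-\Sigma$ or $\partial_+\Sigma$ is empty. Necessity is clear.

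For sufficiency, make $f$ and $g$ radial near the extrema and restrict them to $\Sigma$. Null-homotopic mappings lift to $\RR$. Otherwise, lifting to a finite covering of $S^1$, we may assume that their class in $H^1(\Sigma)$ is primitive.

By \cite{M}, $f$ and $g$ are joined by a path of Morse mappings on $\Sigma$. Since their framings agree, the braid of saddles of this path lies in $K(\Sigma)$. It remains to show that the group $\Gamma\subset K(\Sigma)$ of braids of loops of Morse mappings is all of $K(\Sigma)$. By \cite{M} again, we may choose the base mapping freely within its critical type.

Take a connected regular level $L$, which exists after a deformation \cite[\S3]{M}. Let $Y$ be $\Sigma$ cut along $L$. It is a stack of cobordisms between circles, each containing one handle, one crosscap or one hole. Each of them carries at most two saddles, and $q\geq3$. So we may assume that there is a second connected regular level $L'$, with saddles in both parts of $\Sigma\setminus(L\cup L')$.

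Apply statement (i) to $\Sigma$ cut along $L$, and to $\Sigma$ cut along $L'$. The resulting loops of functions can be normalized near the cut, so they define loops of mappings to $S^1$. Hence $\Gamma$ contains $K(Y)$. It also contains the half-twist $\tau$ along a simple path $e$ which joins two saddles $x_1,x_2$, misses $L'$, and crosses $L$ once.

Let $\Gamma_0$ be generated by $K(Y)$ and the $B(Y)$-conjugates of $\tau$. The braids that move a third saddle in the complement of $e$ commute with $\tau$ and realize all of $H_1(Y)$. So these conjugates are $K(Y)$-conjugates, and $\Gamma_0\subset\Gamma$.

Let $B_0\supset K(\Sigma)$ be the group of braids having zero intersection number with $L$. Build the cube complex of Section~\ref{s:zero} for the curve $L$, with the intersection number as height. Its ascending and descending links are tether complexes, which are connected. Hence the zero level is connected \cite{BB}. Its edges move two points across $L$ in opposite directions, so $B_0$ is generated by $B(Y)$ and $\tau$. Therefore $B_0=\Gamma_0B(Y)$.

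It remains to prove $B(Y)\cap K(\Sigma)\subset\Gamma_0$. The kernel of $H_1(Y)\to H_1(\Sigma)$ is generated by the difference of the two copies of $L$. So $B(Y)\cap K(\Sigma)$ is generated by $K(Y)$ and the braid $b$ which moves $x_1$ and $x_2$ in opposite directions along these copies. This braid is supported in an annular neighbourhood of $L\cup e$. The two-string braid group of this annulus is generated by $\tau$ and the push $\rho\in B(Y)$ of $x_1$ around it. Since $b$ has total degree zero, it is a product of elements $\rho^k\tau^{\pm1}\rho^{-k}\in\Gamma_0$. \qed

\end{document}
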